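# Tensor square theorems for all adjoint finite groups of Lie type

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

An *adjoint group* is a group $G_{\rm ad}=\mathbf G_{\rm ad}^F$, where $\mathbf G_{\rm ad}$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. We assume that the subgroup $S$ generated by its unipotent elements is simple, which excludes the usual eight small groups.

The best previous results are the following.

* **Heide, Saxl, Tiep and Zalesski** [HSTZ, Theorem 1.2] proved that the square of the Steinberg character $\mathrm{St}$ of a simple group of Lie type contains every irreducible character. The only exceptions are the groups $\mathrm{PSU}_n(q)$ with $n\ge3$ coprime to $2(q+1)$.
* **Monteiro and Stasinski** [MS, Theorem 3.4] constructed an irreducible character of $\mathrm{GL}_n(q)$ whose square contains every irreducible character of $\mathrm{PGL}_n(q)$. Their character need not be trivial on the centre.

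Monteiro and Stasinski ask which non-simple adjoint groups have a central extension with such a character. We answer this in all types and over all finite fields.

**Theorem A.** *Let $G_{\rm ad}$ be an adjoint group other than $\mathrm{PGU}_n(q)$ with $n$ odd. Then some central extension of $G_{\rm ad}$, with kernel of order at most $2$, has an irreducible character whose square contains every irreducible character of $G_{\rm ad}$. For $\mathrm{PGU}_n(q)$ with $n$ odd, no finite central extension has such a character.*

For $\mathrm{GL}_n(q)$ we show that the central character can be prescribed. This settles the question on central characters in [MS].

**Theorem B.** *Let $n\ge2$ and let $\omega$ be a linear character of the centre of $\mathrm{GL}_n(q)$. There is an irreducible character with central character $\omega$ whose square contains every irreducible character with central character $\omega^2$, except precisely when $n=2$, $q$ is odd and $\omega(-1)\ne(-1)^{(q-1)/2}$.*

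*In particular, for $n\ge3$ the group $\mathrm{PGL}_n(q)$ itself has an irreducible character whose square contains every irreducible character.*

Both theorems use the following result. An irreducible character is *generic* if it occurs in the Gelfand–Graev character, and $R_L^G$ denotes Harish-Chandra induction.

**Theorem C.** *Let $q>2$, $G=\mathrm{GL}_n(q)$ and $L=\mathrm{GL}_a(q)\times\mathrm{GL}_{n-a}(q)$ with $0<a<n$. For any generic $\tau_1,\tau_2\in\operatorname{Irr}(L)$, the product $R_L^G\tau_1\cdot R_L^G\tau_2$ contains every nonlinear irreducible character with the same central character as the product.*

The method also answers the question on maximal tori in [MS, §2]. This was known for the diagonal torus [MS] and the Singer torus [Za].

**Theorem D.** *Let $T$ be any maximal torus of $\mathrm{GL}_n(q)$ and let $\rho$ be an irreducible character trivial on the centre $Z$. If $\rho(1)\ge|T/Z|$, then $\rho|_T$ contains $1_T$. If $T$ is not a Singer torus, it suffices that $\rho$ is nonlinear.*

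Except for $\mathrm{PGL}_n(q)$, we do not determine exactly when the double cover in Theorem A is needed. One group, $\mathrm{PGU}_6(2)$, is treated by an explicit calculation in §7.

## 2. Standard facts

Write $\alpha\supseteq\beta$ if $\alpha-\beta$ is a character or zero. Mackey's formula gives
$$\operatorname{Ind}_A^G\alpha\cdot\operatorname{Ind}_B^G\beta\supseteq\operatorname{Ind}_{A\cap B}^G(\alpha\beta).\tag{1}$$
A *split Levi subgroup* is an $F$-stable Levi subgroup of an $F$-stable parabolic subgroup. The functor $R_L^G$ does not depend on the parabolic. Applying (1) to opposite parabolics, as in [MS, Lemma 4.2], gives
$$R_L^G\tau\cdot R_L^G\tau'\supseteq\operatorname{Ind}_L^G(\tau\tau').\tag{2}$$

We use the *regular orbit argument* [HSTZ, Lemma 2.3]. Suppose that $X$ normalises an abelian group $A$, and that $\rho|_A$ contains a linear character with trivial stabiliser in $X$. Then $\rho|_X$ contains the regular character.

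Let $\mathbf G$ be connected reductive with connected centre, Frobenius map $F$ and dual group $\mathbf G^*$. Ordinary letters denote groups of $F$-fixed points. The generic characters $\chi_s$ of $G$ are indexed by the semisimple elements $s\in G^*$, up to $\mathbf G^*$-conjugacy. The following facts are in [DM, Chapters 13–14], or are immediate from the expression given there for $\chi_s$ as a signed average of Deligne–Lusztig characters.

* **(G1)** We have $\overline{\chi_s}=\chi_{s^{-1}}$. Each $z\in Z(\mathbf G^*)^F$ defines a linear character $\hat z$ of $G$, and $\hat z\chi_s=\chi_{zs}$.
* **(G2)** If $C_{\mathbf G^*}(s)$ lies in a split Levi subgroup $\mathbf L^*$, then $\chi_s=R_L^G\chi_s^L$. If it equals $\mathbf L^*$, then $\chi_s^L$ is a linear character times $\mathrm{St}_L$.

Finally, $\mathrm{St}_L^2$ is a positive linear combination of the characters $\operatorname{Ind}_T^L1$, where $T$ runs over all maximal tori [DL, 7.15.2]. Hence:

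* **(G3)** $\mathrm{St}_L^2$ contains every irreducible character of $L$ that has a nonzero vector fixed by some maximal torus.

## 3. General linear groups

In this section $G=\mathrm{GL}_n(q)$, with centre $Z$ and upper unitriangular group $U$. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. For $c\in\mathbb F_q^{n-1}$ put
$$\psi_c(u)=\psi\Big(\sum_i c_iu_{i,i+1}\Big).$$
A generic character contains every $\psi_c$ with all $c_i\neq0$. The first lemma is a variant of Gelfand's classical theorem on the mirabolic subgroup.

**Lemma 3.1.** *Let $P$ be a proper standard parabolic subgroup, let all $c_i\ne0$, and let $\omega\in\operatorname{Irr}(Z)$. Then $\operatorname{Ind}_{ZU}^P(\omega\psi_c)$ is irreducible. It therefore occurs in the restriction to $P$ of every generic character with central character $\omega$.*

*Proof.* We may assume that all $c_i=1$. Let $g\in P$ be a monomial matrix such that $\psi_c$ and ${}^g\psi_c$ agree on $U\cap{}^gU$. By Mackey's criterion it suffices to show that $g$ is scalar.

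Let $w$ be the permutation of $g$. If $w(i)<w(i+1)$, then $w(i+1)=w(i)+1$ and the two corresponding entries of $g$ are equal. So $g$ is block antidiagonal with scalar blocks. With two or more blocks it would lie in no proper standard parabolic subgroup. ∎

**Lemma 3.2.** *Let $\rho\in\operatorname{Irr}(G)$ be nonlinear and let $0<a<n$. Then $\rho|_U$ contains some $\psi_c$ such that either*

1. *$c_a\ne0$, or*
2. *$2\le a\le n-2$ and $c_{a-1}c_{a+1}\ne0$.*

*Proof.* Every irreducible character of $G$ contains some $\psi_c$ [Ze, §12]. Suppose that only $c=0$ occurs. Consider the vectors fixed by the unipotent radical of the $i$th minimal parabolic subgroup. The $i$th simple root subgroup acts trivially on them, and hence so does the corresponding $\mathrm{SL}_2(q)$. So a $U$-fixed vector is fixed by $\mathrm{SL}_n(q)$, and $\rho$ is linear. We may therefore take $c\ne0$.

The zeros of $c$ cut $n$ into a composition $\mu\ne(1^n)$. The character $\operatorname{Ind}_U^G\psi_c$ is Harish-Chandra induced from the Gelfand–Graev character of $\prod_j\mathrm{GL}_{\mu_j}(q)$. So we may reorder the parts of $\mu$ freely. If some ordering has no partial sum equal to $a$, we are in case 1.

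Otherwise take any part $x$ before the break at $a$ and any part $y$ after it. Move both next to the break and exchange them. This produces the consecutive partial sums $a-x$, $a-x+y$, $a+y$, so $x=y$. Thus all parts equal some $k\ge2$ dividing $a$, and we are in case 2. ∎

### Proof of Theorem C

Let $P$ be the standard parabolic subgroup with Levi factor $L$, and inflate the $\tau_i$ to $P$. Put $\sigma_i=R_L^G\tau_i$, with central character $\omega_i$. Let $\rho$ be nonlinear and irreducible with central character $\omega_1\omega_2$, and take $c$ from Lemma 3.2. Since $q>2$, every element of $\mathbb F_q$ is a sum of two nonzero elements.

*Case 1.* Write $c=c'+c''$, where $c'_a=0$ and all the other entries of $c'$ and $c''$ are nonzero. Then $\tau_1|_U$ contains $\psi_{c'}$. The character $\sigma_2$ has a generic constituent, so Lemma 3.1 gives
$$\sigma_1\sigma_2=\operatorname{Ind}_P^G(\tau_1\cdot\sigma_2|_P)\supseteq\operatorname{Ind}_{ZU}^G(\tau_1|_{ZU}\cdot\omega_2\psi_{c''})\supseteq\operatorname{Ind}_{ZU}^G(\omega_1\omega_2\psi_c)\supseteq\rho.$$

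*Case 2.* Let $w$ be the transposition $(a,a+1)$. It normalises both
$$H=P\cap{}^wP\qquad\text{and}\qquad U'=\{u\in U:u_{a,a+1}=0\}.$$
The image of $H$ in $L$ is the product of the parabolic subgroups of types $(a-1,1)$ and $(1,n-a-1)$, both proper. The preimage of $Z(L)(U\cap L)$ in $H$ is $Z(L)U'$.

Let $c',c''$ be any vectors whose only zero entry is the $a$th, and let $\theta_i$ be the central character of $\tau_i$. Lemma 3.1, applied to both factors of $L$, gives
$$\tau_1|_H\supseteq\operatorname{Ind}_{Z(L)U'}^H(\theta_1\psi_{c'}),\qquad {}^w\tau_2|_H\supseteq\operatorname{Ind}_{{}^wZ(L)U'}^H{}^w(\theta_2\psi_{c''}).$$
We have $Z(L)\cap{}^wZ(L)=Z$. Two applications of (1) now give
$$\sigma_1\sigma_2\supseteq\operatorname{Ind}_{ZU'}^G(\omega_1\omega_2\phi),$$
where $\phi(u)$ is the value of $\psi$ at
$$c'_{a-1}u_{a-1,a}+c''_{a-1}u_{a-1,a+1}+c''_{a+1}u_{a,a+2}+c'_{a+1}u_{a+1,a+2}+\sum_{|i-a|\ge2}(c_i'+c_i'')u_{i,i+1}.$$

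The copy of $\mathrm{GL}_2(q)$ in positions $a,a+1$ normalises $U'$. As $q>2$, it contains a matrix with no zero entry, and the inverse of this matrix also has no zero entry. Conjugating $\psi_c|_{U'}$ by it gives a character of the form $\phi$, for suitable $c'$ and $c''$. Then $\rho|_{U'}$ contains $\phi$, so $\sigma_1\sigma_2\supseteq\rho$. ∎

### Proof of Theorem B

Identify $\mathbb F_q^\times$ with its character group, so that $\chi_s$ has central character $\det s$ and $\hat c$ has central character $c^n$. For odd $q$, the condition $\omega(-1)=(-1)^{(q-1)/2}$ then says that the field element $-\omega$ is a square.

Put $d=\gcd(n,q-1)$ and $m=n/d$, and let $\mu_d$ be the group of $d$th roots of unity. If $d=1$, a linear twist of $\mathrm{St}$ works by [MS, Theorem 3.4]. Assume that $d>1$, so that $q>2$.

Call $s$ *non-primary* if its characteristic polynomial $f$ has at least two distinct irreducible factors. By (G1), (G2) and Theorem C, it suffices to find a non-primary semisimple $s$ such that
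$$\det s=\omega,\qquad s\sim cs^{-1}\ \text{ for every } c\in\mathbb F_q^\times\text{ with }c^n=\omega^2.\tag{3}$$

If $\omega^2$ is not an $n$th power, take $s=\operatorname{diag}(\omega,1,\dots,1)$. So let $\omega^2=c^n$. If $d$ is odd, then $\omega=b^n$ for some $b$, and we take $f=(x^d-b^d)^m$.

Let $d$ be even and put $e=c^{d/2}$, so that $\omega=\pm e^m$. Take
$$f=(x^d-e)^i(x^d+e)^{m-i},\qquad\text{where }(-1)^ie^m=\omega.$$
The roots of each factor are permuted by $x\mapsto c'/x$ for every $c'\in c\mu_d$, so (3) holds. If we can choose $0<i<m$, then $s$ is non-primary. This leaves $m=1$, and $m=2$ with $i$ even.

* Suppose $d\ge4$. Take $i=m$. For $m=1$ this is possible because multiplying $c$ by a generator of $\mu_d$ changes the sign of $e$. Then $x^d-e=\prod_{\eta\in\mu_{d/2}}(x^2-c\eta)$ has at least two coprime factors.
* Suppose $d=2$ and $n=4$. Then $q\equiv3\pmod 4$, so one of $\pm c$ is a square. Hence one of $i=0,2$ works.
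* Suppose $n=2$. Then $f=x^2+\omega$, which splits if $-\omega$ is a square.

Conversely, let $n=2$, let $q$ be odd, and let $\sigma$ have the stated property. We argue as in [MS, Example 3.5]. The irreducible characters with central character $\omega^2$ are linear twists of those of $\mathrm{PGL}_2(q)$, so their degrees sum to $q^2+1$. Hence $\sigma(1)=q+1$, and $\sigma=\chi_s$ with $s$ diagonal. Since $\sigma^2$ contains both linear characters with central character $\omega^2$, we get $s\sim-s$. So $s=\operatorname{diag}(b,-b)$ and $-\omega=b^2$. ∎

## 4. A criterion for Theorem A

Let $\Lambda=\operatorname{Irr}(G_{\rm ad}/S)$ be the group of linear characters of $G_{\rm ad}$. If $\Lambda=1$, the positive part of Theorem A is [HSTZ, Theorem 1.2].

**In §§4–7 we assume that $\Lambda\ne1$ and that the type is not ${}^2A_{2k}$.** Then $F$ is a Frobenius map. Either the root system is simply laced, or it has type $B$ or $C$ and $q$ is odd.

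The next result extends [MS, Theorem 2.3]. The use of Heisenberg subgroups goes back to the degree bounds of Landazuri and Seitz.

**Proposition 4.1.** *Let $T$ be a maximally split maximal torus of $G_{\rm ad}$. For every nonlinear $\rho\in\operatorname{Irr}(G_{\rm ad})$, the restriction $\rho|_T$ contains the regular character of $T$.*

*Proof.* Let $\gamma$ be the highest root and put $\Sigma=\{\beta:\langle\beta,\gamma^\vee\rangle=1\}$. This set is a union of pairs $\{\beta,\gamma-\beta\}$. A sum of two of its members is a root only if it equals $\gamma$.

Choose an $F$-stable subset $\Sigma_1$ containing one member of each pair. In the untwisted case any choice works. In the twisted cases $\gamma$ has odd height, and we take the member of larger height. Put
$$\mathbf A_1=\prod_{\beta\in\Sigma_1}\mathbf U_\beta,\qquad \mathbf A_2=\prod_{\beta\in\Sigma\setminus\Sigma_1}\mathbf U_\beta .$$
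These are $F$-stable vector groups. The structure constants $N_{\beta,\gamma-\beta}$ are $\pm1$, or possibly $\pm2$ in types $B$ and $C$, so they are nonzero in $\mathbb F_q$. The commutator is therefore a perfect $\mathbb F_q$-bilinear pairing $A_1\times A_2\to U_\gamma$. Consequently $A_2$ permutes transitively the linear characters of $A=A_1\times U_\gamma$ with a given nontrivial restriction to $U_\gamma$.

Since $S$ is simple and $G_{\rm ad}/S$ is abelian, $\rho$ is nontrivial on $U_\gamma$. The group $A$ is a direct product of additive groups of finite fields, one for each $F$-orbit in $\Sigma_1\cup\{\gamma\}$. By the transitivity, $\rho|_A$ contains a linear character $\phi$ that is nontrivial on every factor.

An element $t\in T$ acts on the factor belonging to $\beta$ as multiplication by $\beta(t)$. If $t$ fixes $\phi$, then $\beta(t)=1$ for all $\beta\in\Sigma_1\cup\{\gamma\}$, and hence for all $\beta\in\pm(\Sigma\cup\{\gamma\})$. These are the roots of the unipotent radicals of two opposite proper parabolic subgroups, and those radicals generate $\mathbf G_{\rm ad}$. So $t=1$, and the regular orbit argument applies. ∎

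Choose $\mathbf G$ with adjoint quotient $\mathbf G_{\rm ad}$ such that $\mathbf G$ and $\mathbf G^*$ both have connected centre and simply connected derived group. Put
$$\mathbf H=\mathbf G^*/Z(\mathbf G^*),\qquad K=Z([\mathbf G^*,\mathbf G^*]).$$
The maps $G\to G_{\rm ad}$ and $G^*\to H$ are surjective, and $\Lambda=\{\hat z:z\in K^F\}$. For semisimple $s\in G^*$ with image $h\in H$, taking commutators with $s$ gives the standard isomorphism
$$C_{\mathbf H}(h)/C_{\mathbf H}(h)^\circ\ \cong\ \Omega(h):=\{z\in K: zs\text{ is conjugate to }s\}.$$
Consider the following conditions.

* **(a)** $\Omega(h)\supseteq K^F$.
* **(b)** $h$ is conjugate to $h^{-1}$ in $H$.
* **(c)** $C_{\mathbf H}(h)^\circ$ is a split Levi subgroup.
* **(c′)** There is a split Levi subgroup of $\mathbf H$ with finite adjoint group $\mathrm{PGL}_m(Q)$, where $m,Q\ge3$, such that $C_{\mathbf H}(h)^\circ$ lies in one of its proper split Levi subgroups.

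Put $\sigma=\chi_s$. Note that $\sigma\bar\sigma$ is a character of $G_{\rm ad}$.

**Lemma 4.2.** *If (c) or (c′) holds, then $\sigma\bar\sigma$ contains every nonlinear $\rho\in\operatorname{Irr}(G_{\rm ad})$.*

*Proof.* Let $\mathbf L\le\mathbf G$ correspond by duality to the Levi subgroup in (c), or to the larger Levi subgroup in (c′). Put $\tau=\chi_s^L$ and $Z_L=Z(\mathbf L)^F$. By (G2) and (2), it suffices to find a common constituent of $\rho|_L$ and $\tau\bar\tau$.

In case (c) we have $\tau\bar\tau=\mathrm{St}_L^2$, and Proposition 4.1 and (G3) give a common constituent.

In case (c′) we have $L/Z_L=\mathrm{PGL}_m(Q)$. By (G2), $\tau$ is Harish-Chandra induced from a generic character of a maximal split Levi subgroup of $L$.

To apply Theorem C, form the fibre product of $L$ and $\mathrm{GL}_m(Q)$ over $\mathrm{PGL}_m(Q)$. In it, the diagonal $\mathrm{SL}_m(Q)$ is normal, has abelian quotient, and meets $Z_L\times1$ trivially. So a linear twist of $\tau$ factors through a character $\tau'$ of $\mathrm{GL}_m(Q)$. This character is again induced from a generic character of a maximal Levi subgroup, and $\tau'\bar\tau'=\tau\bar\tau$. By Theorem C, $\tau\bar\tau$ contains every nonlinear irreducible character of $\mathrm{PGL}_m(Q)$.

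The diagonal torus of $\mathrm{PGL}_m(Q)$ has order $(Q-1)^{m-1}>Q-1$. So it has a linear character that does not extend to $\mathrm{PGL}_m(Q)$. By Proposition 4.1, some irreducible constituent of $\rho|_L$ lies over this character. That constituent is nonlinear and trivial on $Z_L$. ∎

**Lemma 4.3.** *Suppose that (a) and (b) hold, and that $\sigma\bar\sigma$ contains every nonlinear irreducible character of $G_{\rm ad}$. Then Theorem A holds for $G_{\rm ad}$.*

*Proof.* By (a) and (G1), $\lambda\sigma=\sigma$ for every $\lambda\in\Lambda$. So $\sigma\bar\sigma$ also contains every linear character. By (b) and (G1), $\bar\sigma=\nu\sigma$ for some linear character $\nu$ of $G$.

Let $\pi:G\to\mathrm{GL}(V)$ afford $\sigma$, write $Z=Z(\mathbf G)^F$, and put
$$\widehat G=\{(gZ,\ c\,\pi(g)) : g\in G,\ c\in\mathbb C,\ c^2=\nu(g)\}\le G_{\rm ad}\times\mathrm{GL}(V).$$
For $g\in Z$, the matrix $\pi(g)$ is a scalar with square $\nu(g)^{-1}$. So $\widehat G\to G_{\rm ad}$ has kernel $\{\pm1\}$. The character of $\widehat G$ on $V$ is irreducible, and its square is $\nu\sigma^2=\sigma\bar\sigma$. ∎

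## 5. Choice of the semisimple element

Untwisted type $A$ is covered by Theorem B or by [MS]. For every other group except $\mathrm{PGU}_6(2)$, we give $h\in H$ satisfying (a) and (b). It also satisfies (c) or (c′), except for ${}^2E_6(2)$. Roots in this section are those of $\mathbf H$, numbered as in Bourbaki.

### Types $B_n$, $C_n$ and $E_7$, with $q$ odd

Here $|K|=2$. Take $h=\varpi(-1)$, where $\varpi$ is the minuscule fundamental coweight. Its connected centraliser is a proper standard Levi subgroup, and $h^2=1$. The element $w_0=-1$ of the Weyl group $W$ fixes $h$ and lies in no proper parabolic subgroup of $W$. So (a), (b) and (c) hold.

### Type $E_6$, with $3\mid q-1$

Let $\zeta\in\mathbb F_q^\times$ have order 3. Define $h$ by $\alpha_1(h)=\alpha_6(h)=\zeta$ and $\alpha_i(h)=1$ for the other simple roots. Its connected centraliser is the standard Levi subgroup of type $D_4$, and $w_0$ inverts $h$.

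The lowest root $\alpha_0$ also takes the value $\zeta$. So the element of $W$ that rotates the extended Dynkin diagram fixes $h$. It induces triality on $D_4$, so it is not in $W(D_4)$. Thus $|\Omega(h)|=3$, and (a), (b) and (c) hold.

### Types $D_n$ and ${}^2D_n$, with $n\ge4$ and $q$ odd

Let $\varepsilon=1$ or $-1$ respectively, so that $|K^F|=\gcd(4,q^n-\varepsilon)$. We take $h$ to be the image of a semisimple $x\in\mathrm{SO}^\varepsilon_{2n}(q)$ having both $1$ and $-1$ as eigenvalues.

Such an $x$ is conjugate to its inverse in $\mathrm O^\varepsilon_{2n}(q)$ and commutes with a reflection. This gives (b). Its centraliser in $\mathrm{SO}_{2n}$ has two components, so $\Omega(h)$ contains the kernel of $\mathrm{Spin}_{2n}\to\mathrm{SO}_{2n}$. If $x$ and $-x$ have the same eigenvalues with multiplicity, they are conjugate in $\mathrm{SO}_{2n}$, and then $|\Omega(h)|=4$.

If $|K^F|=2$, let $x$ be $-1$ on a hyperbolic plane and $1$ on its orthogonal complement. Then (a) and (c) hold.

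If $|K^F|=4$, put $m=2\lfloor n/2\rfloor$. We choose $x$ in the split Levi subgroup $\mathrm{GL}_m(q)$ for even $n$, and in $\mathrm{GL}_m(q)\times\mathrm{SO}_2^\varepsilon(q)$ for odd $n$. For odd $n$ we have $4\mid q-\varepsilon$, and we take the $\mathrm{SO}_2^\varepsilon$-component to have order 4. The $\mathrm{GL}_m$-component has the eigenvalues $1$ and $-1$ once each, and eigenvalues $a$ and $b$ with multiplicity $(m-2)/2$ each, chosen as follows.

* If $q>3$, take $a\in\mathbb F_q^\times\setminus\{\pm1\}$ and $b=-a$. The eigenspaces of $x$ for $\pm1$ are hyperbolic planes. So the connected centraliser is a split Levi subgroup: a product of general linear groups, times $\mathrm{SO}_2^-$ if $\varepsilon=-1$. Thus (c) holds.
* If $q=3$, take $a\in\mathbb F_9^\times$ of order 8 and $b=a^3$. The set $\{a,a^3\}$ is disjoint from its set of inverses, which is $\{-a,-a^3\}$. So the connected centraliser lies in the chosen Levi subgroup. It preserves the decomposition of $\mathbb F_3^m$ given by the simple eigenvalue 1. Thus (c′) holds with $Q=3$.

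In both cases the eigenvalues of $x$ are stable under negation, so (a) holds.

### Type ${}^2A_{n-1}$, with $n\ge4$ even and $d=\gcd(n,q+1)>1$

Take $G=G^*=\mathrm{GU}_n(q)$, so that $K^F=\mu_d$. A semisimple class is a multiset of eigenvalues stable under $y\mapsto y^{-q}$. If all orbits of this map on the eigenvalues have length 2, the centraliser is a split Levi subgroup $\prod_j\mathrm{GL}_{m_j}(q^2)$.

* Let $q$ be odd, so that $d$ is even. Choose $a$ with $a^{q+1}=-1$, and take the eigenvalues $a\mu_d$, each $n/d$ times. On them $y^{-q}=-y$, so (c) holds. Also $s^{-1}\sim a^{-2}s$, and $a^{-2}$ is a unitary scalar, so (b) holds.
* Let $q>2$ be even. Choose $a\in\mathbb F_q\setminus\mathbb F_2$, and take the eigenvalues $a\mu_d\cup a^{-1}\mu_d$, each $n/(2d)$ times. The map $y\mapsto y^{-q}$ exchanges these two distinct cosets. So (b) and (c) hold.
* Let $q=2$ and $n=6k$ with $k\ge2$. Write $k=2i+3j$ with $i,j\geq0$, and let $b,c$ be roots of unity of orders $5,7$. Take $s$ in the split Levi subgroup $\mathrm{GL}_{3k}(4)$ with eigenvalues $\mu_3\cdot\{b,b^4\}$, each $i$ times, and $\mu_3\cdot\{c,c^2,c^4\}$, each $j$ times.

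  This set is disjoint from its image under $y\mapsto y^{-2}$, and it contains at least three Galois orbits over $\mathbb F_4$. So (c′) holds with $Q=4$. The full multiset of $n$ eigenvalues is stable under inversion, so (b) holds.

In each case the eigenvalues are stable under multiplication by $\mu_d$, which is (a).

### Type ${}^2E_6$, with $3\mid q+1$

Let $\zeta\in\mathbb F_{q^2}^\times$ have order 3. Define $h_0$ in the maximally split torus of $H$ by
$$\alpha_1(h_0)=\alpha_3(h_0)=\zeta,\qquad\alpha_5(h_0)=\alpha_6(h_0)=\zeta^{-1},\qquad\alpha_2(h_0)=\alpha_4(h_0)=1.$$
Let $r_i$ be the simple reflections. The group $W^F$ is generated by $r_2$ and $r_4$, which fix $h_0$, and by $r=r_1r_6$ and $r'=r_3r_5$, which invert it.

The roots fixed by the graph symmetry form a system of type $D_4$ and take the value 1 on $h_0$. Every other root is $W^F$-conjugate to $\alpha_1$ or $\alpha_6$, so takes the value $\zeta^{\pm1}$. Hence $C_{\mathbf H}(h_0)^\circ$ has this root system $D_4$.

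Let $\mathbf M\cong\mathrm{SL}_3$ be the subgroup with simple roots $\alpha_0,\alpha_2$. Together with the torus it generates a split Levi subgroup $\mathbf L_H$, since $W(D_4)\le W^F$ conjugates its root system to $\langle\alpha_2,\alpha_4\rangle$. The other 18 roots of $D_4$ restrict to weights of the natural module of $\mathbf M$ and of its dual.

Put $h=h_0t$, where $t\in M=\mathrm{SL}_3(q)$ is chosen as follows.

* If $q>2$, then $t=\operatorname{diag}(a,a,a^{-2})$ with $a\in\mathbb F_q^\times\setminus\{\pm1\}$.
* If $q=2$, then $t$ has order 7.

The element $t$ has order prime to 3 and has no eigenvalue 1. Therefore $C_{\mathbf H}(h)^\circ=C_{\mathbf L_H}(t)^\circ$. For $q>2$ this gives (c).

Both $r$ and $r'$ have representatives in $H$ centralising $\mathbf M$. So $rr'$ centralises $h$. It is not in $W(D_4)$, because it moves $\alpha_1-\alpha_6$. This proves (a).

A representative of $w_0$ in $H$ fixes $h_0$ and sends $t$ to an $M$-conjugate of $t^{-1}$. Thus, in $H$,
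$$h_0t\sim h_0t^{-1}\sim h_0^{-1}t^{-1},\tag{4}$$
which proves (b).

## 6. The group ${}^2E_6(2)$

Keep the last notation, with $q=2$. We must prove the conclusion of Lemma 4.2.

Let $\mathbf L\le\mathbf G$ correspond to $\mathbf L_H$, so that $L/Z_L=\mathrm{GL}_3(2)$. Lift $h_0$ to $s_0\in G^*$, regard $t$ as an element of $\mathrm{SL}_3(2)\le G^*$, and put $s=s_0t$. By (4) and (a), $s$ is conjugate to $s_0t^{-1}$. So
$$\sigma=R_L^G(\theta\tau)=R_L^G(\theta\bar\tau),$$
where $\theta$ is linear and $\tau$ is an irreducible character of degree 3 of $\mathrm{GL}_3(2)$. By (2), $\sigma\bar\sigma$ contains each of $\operatorname{Ind}_L^G(\tau\bar\tau)$ and $\operatorname{Ind}_L^G(\tau^2)$.

Naming characters by their degrees, we have $\tau\bar\tau=1+8$ and $\tau^2=\bar\tau+6$. The characters $1,6,8$ are exactly those with a vector fixed by a Borel subgroup. So it suffices to show that every nonlinear $\rho\in\operatorname{Irr}(G_{\rm ad})$ has a nonzero vector fixed by a Borel subgroup $TU_L$ of $L$.

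The space $E$ of $T$-fixed vectors is nonzero by Proposition 4.1. As $q=2$, the torus $T$ centralises the subgroup $D\cong\Omega_8^+(2)$ generated by the root subgroups of the roots fixed by the graph symmetry. So $D$ acts on $E$. If it acts trivially we are done, since $U_L\le D$.

Otherwise take a parabolic subgroup $N\rtimes\mathrm{GL}_4(2)$ of $D$, with $N=\bigwedge^2\mathbb F_2^4$ and $U_L\le\mathrm{GL}_3(2)\le\mathrm{GL}_4(2)$. Since $D$ is simple, $E$ contains a whole $\mathrm{GL}_4(2)$-orbit of nontrivial characters of $N$.

As a $\mathrm{GL}_3(2)$-module, $\operatorname{Irr}(N)$ consists of pairs $(v,f)$ of a vector and a covector. The two nontrivial $\mathrm{GL}_4(2)$-orbits are distinguished by the Pfaffian $f(v)$. They contain $(e_3,e_1^*)$ and $(e_3,e_1^*+e_3^*)$ respectively, and both pairs have trivial stabiliser in the upper unitriangular group $U_L$. By the regular orbit argument, $E$ has a nonzero $U_L$-fixed vector. ∎

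## 7. The group $\mathrm{PGU}_6(2)$

By Ennola duality [LS, Ka], Green's character formula for $\mathrm{GL}_6(q)$ [Mac, Chapter IV] gives the irreducible characters of $\mathrm{GU}_6(2)$, up to sign, on putting $q=-2$. We need it only on classes with all eigenvalues in $\mu_3$, where it reads as follows.

These classes are indexed by triples of partitions $(\kappa^0,\kappa^1,\kappa^2)$ of total size 6. Encode functions on them as symmetric functions in three alphabets $X_0,X_1,X_2$. The product $\prod_i s_{\lambda^i}(X_i)$ takes the value $\prod_i\tilde K_{\lambda^i\kappa^i}(-2)$. Here $\tilde K_{\lambda\kappa}(q)=q^{n(\kappa)}K_{\lambda\kappa}(q^{-1})$, and the Kostka–Foulkes polynomials $K_{\lambda\kappa}$ are tabulated in [Mac, III.6].

With $\zeta=e^{2\pi\sqrt{-1}/3}$, put
$$p_k(Y_{e,j})=\sum_{i=0}^2\zeta^{ijk}p_{ek}(X_i),\qquad Y_j=Y_{1,j}\qquad(j\in\mathbb Z/3).$$
The irreducible characters are given by the products $\pm\prod_\varphi s_{\lambda(\varphi)}(Y_{e(\varphi),j(\varphi)})$ of total degree 6. Here $\varphi$ runs over Frobenius orbits of characters, $e(\varphi)$ is the orbit length, and $j(\varphi)$ records the restriction to $\mu_3$.

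For each $j$ there are $1,0,1,2,3$ orbits of length $1,2,4,5,6$ respectively. There are two orbits of length 3, with $j=1$ and $j=2$. A character is trivial on the centre exactly when $\sum_\varphi j(\varphi)|\lambda(\varphi)|\equiv0\pmod3$.

Take
$$\sigma=-e_2(Y_0)\,e_2(Y_1)\,e_2(Y_2).$$
This character has degree $27720$. It is real, trivial on the centre and fixed by $\Lambda$. It vanishes off the classes above, since it is a combination of Deligne–Lusztig characters of tori of exponent 3.

Up to cyclic permutation of the alphabets, the nonzero homogeneous components of $-\sigma$ are
$$e_2^3\otimes1\otimes1,\qquad -3\,e_2h_2\otimes p_1\otimes p_1,\qquad 1\otimes(p_1^3\otimes p_1^3-3\,e_2p_1\otimes e_2p_1),$$
$$3\,(e_2^{\otimes3}+e_2\otimes e_2\otimes h_2+e_2\otimes h_2\otimes e_2+h_2\otimes e_2\otimes e_2-h_2^{\otimes3}).$$
They give the following nonzero values, with weights $w(g)=\sigma(g)^2/|C_{\mathrm{GU}_6(2)}(g)|$.

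| Sizes | Jordan types | $\lvert\sigma(g)\rvert$ | $w(g)$ |
|---|---|---|---|
| $(6,0,0)$ | $1^6,\,21^4,\,2^21^2,\,2^3,\,31^3,\,321,\,3^2$ | $27720,1080,264,24,24,24,8$ | $(385,405,2178,72,48,432,576)/41472$ |
| $(4,1,1)$ | $1^4,\,21^2,\,2^2,\,31$ | $90,18,6,6$ | $(5,9,6,12)/432$ |
| $(0,3,3)$ | $(1^3,1^3),(1^3,21),(1^3,3),(21,21),(21,3),(3,3)$, in either order | $99,27,3,3,3,1$ | $(121,81,6,9,54,36)/5184$ |
| $(2,2,2)$ | $0,1,2,3$ blocks of size 2, in any positions | $9,9,3,3$ | $(1,3,1,3)/72$ |

For $\rho$ trivial on the centre we have $\langle\sigma^2,\rho\rangle=\sum w(g)\rho(g)$. The sum is over the classes in the table, with the first three rows counted three times. Hence $27\langle\sigma^2,\rho\rangle=\mathcal N(\rho)$, where $\mathcal N$ is the linear functional that vanishes in all other multidegrees and has the following values on Schur functions.

* Degree $(6,0,0)$, for $\lambda=6,\,51,\,42,\,41^2,\,3^2,\,321,\,31^3,\,2^3,\,2^21^2,\,21^4,\,1^6$:
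$$8,\ -35,\ 360,\ -538,\ -632,\ -280,\ 2672,\ 4240,\ -6912,\ 9280,\ -24640.$$
* Degree $(4,1,1)$, for $\lambda=4,\,31,\,2^2,\,21^2,\,1^4$: the values are $6,-9,30,-36,60$.
* Degree $(0,3,3)$, for the unordered pairs $(3,3),(3,21),(3,1^3),(21,21),(21,1^3),(1^3,1^3)$: the values are $7,2,-26,-2,-10,121$.
* Degree $(2,2,2)$, with $0,1,2,3$ factors $e_2$ and the others $h_2$: the values are $6,-6,6,-3$.

For example, $\mathcal N(s_{51}(Y_0))=-35+3+11-6=-27$, so the character $-s_{51}(Y_0)$ of degree 22 occurs once.

The Littlewood–Richardson and Murnaghan–Nakayama rules give the following multiplicities. The list covers all irreducible characters of $\mathrm{PGU}_6(2)$, up to twisting by $\Lambda$ and complex conjugation. Partitions are ordered as in the values of $\mathcal N$.

| $\pm\rho$ | $\langle\sigma^2,\rho\rangle$ |
|---|---|
| $s_\lambda(Y_0)$, $\lambda\vdash6$ | $1,1,15,24,23,12,96,162,252,351,906$ |
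| $s_\lambda(Y_0)p_1(Y_1)p_1(Y_2)$, $\lambda\vdash4$ | $11,41,135,150,384$ |
| $s_\lambda(Y_1)s_\nu(Y_2)$, $\lambda,\nu\vdash3$ | $12,17,81,54,174,663$ |
| $\prod_j s_{\lambda^j}(Y_j)$, $\lambda^j\vdash2$ | $135,226,414,785$ |
| $p_1(Y_{3,2})p_1(Y_1)$ times $h_2(Y_0)$ or $e_2(Y_0)$ | $296,560$ |
| $p_1(Y_{3,1})p_1(Y_{3,2})$ | $891$ |
| $p_1(Y_{4,0})$ times $h_2(Y_0)$, $e_2(Y_0)$ or $p_1(Y_1)p_1(Y_2)$ | $579,1052,482$ |
| $p_1(Y_{5,0})p_1(Y_0)$ | $680$ |
| $p_1(Y_{6,0})$ | $1139$ |

All multiplicities are positive. As checks on the arithmetic, the weights over all classes sum to 1, and $\sum_\rho\langle\sigma^2,\rho\rangle\rho(1)=27720^2$, summed over the 114 irreducible characters.

This completes the positive part of Theorem A.

## 8. Unitary groups in odd dimension

Let $G_{\rm ad}=\mathrm{PGU}_n(q)$ with $n$ odd. The obstruction is a Weil character, as in the case $\gcd(n,q+1)=1$ treated in [HSTZ].

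Suppose that a character $\sigma$ of a central extension has the property in Theorem A. Since $\sigma^2\supseteq1$, it is real, and the kernel of the extension acts by $\pm1$. So the associated class in $H^2(G_{\rm ad},\mathbb C^\times)$ has order at most 2. The index of $S$ and the order of its Schur multiplier both equal the odd number $\gcd(n,q+1)$. Hence the class is trivial, and $\sigma^2=\chi\bar\chi$ for some $\chi\in\operatorname{Irr}(G_{\rm ad})$.

The function $\xi(g)=(-1)^n(-q)^{\dim\ker(g-1)}$ is a character of $\mathrm{GU}_n(q)$ [Ge]. By column orthogonality,
$$\sum_{\chi\in\operatorname{Irr}(\mathrm{GU}_n(q))}\langle\chi\bar\chi,\xi\rangle=\sum_{\text{classes }[g]}\xi(g).$$
The class numbers of the groups $\mathrm{GU}_n(q)$ have generating function $\prod_{i\ge1}(1+u^i)/(1-qu^i)$ [Wa]. In this product, the Jordan type at the eigenvalue 1 contributes the factor $\prod_i(1-u^i)^{-1}$. Weighting each class by $(-q)^{\dim\ker(g-1)}$ replaces this factor by $\prod_i(1+qu^i)^{-1}$. The result is
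$$\prod_{i\ge1}\frac{1-u^{2i}}{1-q^2u^{2i}},$$
which is even in $u$.

So for odd $n$, no $\chi\bar\chi$ has a constituent in common with $\xi$. But the part of $\xi$ that is trivial on the centre has degree $(q^n-q)/(q+1)>0$. This contradiction completes the proof of Theorem A. ∎

## 9. Proof of Theorem D

For a Singer torus this is [Za, Theorem 1.1]. For linear $\rho$ the hypothesis forces $T=Z$.

So let $\rho$ be nonlinear, and let $T=\prod_{i=1}^kV_i^\times$ act on $\bigoplus_iV_i$, where the $V_i$ are extension fields of $\mathbb F_q$ and $k\ge2$. Let $a=\dim V_1$ be the largest dimension.

The characters of the unipotent radical of the $(a,n-a)$ parabolic subgroup correspond to linear maps
$$M=(M_2,\dots,M_k):V_1\to V_2\oplus\dots\oplus V_k.$$
Their orbits under the Levi subgroup are given by the rank. In case 1 of Lemma 3.2, $\rho$ contains the characters of rank $r=1$. In case 2, conjugating $\psi_c|_{U'}$ by the transposition $(a,a+1)$ shows that $\rho$ contains those of rank $r=2$. By the regular orbit argument in $\mathrm{PGL}_n(q)$, it suffices to find $M$ of rank $r$ whose stabiliser in $T$ is $Z$.

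We take all $M_i\ne0$. An element $(t_i)\in T$ fixes $M$ exactly when $t_iM_i=M_it_1$ for all $i$. Such an element is central as soon as $t_1\in\mathbb F_q$. This is automatic if $a=1$. Otherwise we force it as follows.

* If $a>r$, write $V_1=\mathbb F_q(y)$ and take $\ker M=\langle1,y,\dots,y^{a-r-1}\rangle$. Only elements of $\mathbb F_q$ preserve this subspace.
* If $a=r=2$ and $k\ge3$, take $M$ of rank 2 with $M_2$ of rank 1. Then $t_1$ preserves the line $\ker M_2$.
* If $a=r=k=2$ and $q>2$, take $M\in\mathrm{GL}_2(q)$ outside the normaliser of $\mathbb F_{q^2}^\times$.

There remains the Sylow 3-subgroup $T=A_3\times A_3$ of $\mathrm{GL}_4(2)\cong A_8$. By Pieri's rule, every irreducible character of $S_6$ except the one labelled $(3,2,1)$ has a $T$-fixed vector. Every partition of 8 contains a partition of 6 other than $(3,2,1)$. So every irreducible character of $S_8$ has a $T$-fixed vector. The same follows for $A_8$, because a transposition normalises $T$. ∎
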